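\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qp}{\overline{\mathbb{Q}}_{p}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}

\title[Serre's derivation and cuspidal representations]{Serre's Derivation as a de Rham Differential and the Reduction of Cuspidal Representations of $GL_{2}(\mathbb{F}_{q})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Reduzzi's theorem that the cokernel of Serre's operator $X^{q}\partial_{X}+Y^{q}\partial_{Y}$ is the reduction modulo $p$ of a crystalline lattice in a cuspidal representation of $GL_{2}(\F_{q})$. The operator is the exterior derivative of the curve $XY^{q}-X^{q}Y=Z^{q+1}$, and the isomorphism sends a polynomial $h$ to the class of the form $h(x,y)(x\,dy-y\,dx)$. The argument also covers the weight $(q+1)/2$, which the original statement excludes.
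\end{abstract}

\maketitle

\section{Introduction}

Fix a power $q>2$ of a prime $p$ and put $G=GL_{2}(\F_{q})$. Let $\chi$ be the Teichm\"{u}ller character of $\F_{q^{2}}^{\times}$. Each integer $k$ not divisible by $q+1$ determines a cuspidal representation $\Theta(\chi^{k})$ of $G$ over $\Qp$, of dimension $q-1$. Its Brauer character gives the composition factors of its reduction modulo $p$, but the reduction itself depends on the choice of a lattice.

Let $V_{k}$ be the $G$-module of homogeneous polynomials of degree $k$ in $\F_{q}[X,Y]$. Answering a message of C. Khare, J-P. Serre introduced the equivariant map
\[
D:V_{k}\rightarrow V_{k+q-1},\qquad Df=X^{q}\frac{\partial f}{\partial X}+Y^{q}\frac{\partial f}{\partial Y}.
\]
D. Reduzzi related its cokernel to the cohomology of the Drinfeld curve
\[
C:\ XY^{q}-X^{q}Y-Z^{q+1}=0 .
\]
For $2\leq k\leq p-1$ and $k\neq\frac{q+1}{2}$, the following statement is his main result (\cite{Red}, Theorem 4.2). We prove it as Theorem \ref{main}.

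\begin{maintheorem}
Let $q>2$ and $1\leq k\leq q$, with $p\nmid k$. The $-k$-eigenspace of the first crystalline cohomology group of $C$ gives a natural $W(\F_{q})$-model $L_{k}$ of $\Theta(\chi^{k})$, and there is an isomorphism of $\F_{q}[G]$-modules
\[
\frac{V_{k+q-1}}{D(V_{k})}\simeq L_{k}/pL_{k}.
\]
\end{maintheorem}

The proof in \cite{Red} starts from a basis of \v{C}ech cocycles for $H_{dR}^{1}(C)$ and from the matrices of the group action in that basis, both computed by B. Haastert and J.C. Jantzen \cite{HJ}. The isomorphism is found by solving the equivariance equations, one generator of the group at a time. The representation in characteristic zero is then identified by comparing crystalline with $l$-adic cohomology and applying Deligne--Lusztig theory \cite{DL}.

We know of no other proof. The closest later work is by E. Ghate and A. Jana \cite{GJ}. For $q=p$ they construct an explicit isomorphism between $(V_{k+p-1}/D(V_{k}))\otimes V_{p-1}$ and a representation induced from the non-split torus, including when $k=1$ or $k=\frac{p+1}{2}$, and they give a twisted version for all $q$. These results concern the tensor product with the Steinberg module and do not identify the lattice. L. Laurent and B. K\"{o}ck \cite{LK} decompose the holomorphic differentials of $C$ into symmetric powers. Z. Chen and Y. Pan \cite{CP} recover that decomposition in the Grothendieck group without using bases. E. Grosse-Kl\"{o}nne \cite{GK} constructs crystalline lattices for more general Deligne--Lusztig varieties and expresses their reductions in terms of Hodge cohomology.

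Our proof rests on one identity. In the affine coordinates $x=X/Z$, $y=Y/Z$ of $C$, every polynomial $f$ satisfies
\[
d\bigl(f(x,y)\bigr)=(Df)(x,y)\,(x\,dy-y\,dx).
\]
The cokernel of $D$ is thus a space of differential forms modulo exact forms. In Section 2 we show that it is the $-k$-eigenspace of $H_{dR}^{1}(C)$. This uses only the cohomology of $\OO(m)$ on $\PP^{1}$ and the formula $d(z^{-k})=-kz^{-k-1}dz$. In Section 3 we define $L_{k}$ and read its character off its reduction. We need no basis of cohomology, no result of \cite{HJ} or \cite{Red}, and no $l$-adic theory. Beyond basic algebraic geometry we quote only the character table of $\Theta(\chi^{k})$ and the general properties of crystalline cohomology stated in \S\ref{extending}.

The tools are classical. Computing de Rham cohomology with forms of bounded pole order, and splitting a cyclic cover into eigensheaves, are standard methods (cf. \cite{EV}, \S\S2--3). The group $\tG$ below is the stabilizer of a component of the Deligne--Lusztig curve of $GL_{2}$. The Brauer character identity that we verify in Lemma \ref{character} is Proposition 3.1 of \cite{Red}.

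\section{The cokernel of $D$ as de Rham cohomology}

We write $\F=\F_{q}$ and $\K=\F_{q^{2}}$. Their rings of Witt vectors are $W\subset W'\subset\Qp$, and $\chi:\K^{\times}\rightarrow(W')^{\times}$ is the Teichm\"{u}ller character. Throughout, $q>2$, and $k$ is an integer with $1\leq k\leq q$ and $p\nmid k$.

A matrix $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ acts on $\F[X,Y]$ by $X\mapsto aX+cY$, $Y\mapsto bX+dY$. It multiplies $\theta=XY^{q}-X^{q}Y$ by $\det g$. It commutes with $D$, because $D$ is the derivation that raises each linear form over $\F$ to the $q^{th}$ power.

\subsection{The curve and its automorphisms}

The partial derivatives of $\theta-Z^{q+1}$ are $Y^{q}$, $-X^{q}$, $-Z^{q}$. Hence the plane curve $C$ over $\F$ is smooth, and therefore geometrically connected. Put
\[
\tG=\{(g,t)\in G\times\K^{\times}:\det g=t^{q+1}\}.
\]
We let $(g,t)$ act on $\K[X,Y,Z]$ through $g$ on $X,Y$ and by $Z\mapsto tZ$. This preserves the ideal of $C_{\K}$, so $\tG$ acts on the left on the functions, forms and cohomology of $C_{\K}$.

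The projection $\tG\rightarrow G$ is onto, since the norm $\K^{\times}\rightarrow\F^{\times}$ is. Its kernel is the central subgroup $\mu=\{t\in\K^{\times}:t^{q+1}=1\}$. For a module $M$ over $\K[\mu]$ (resp. $W'[\mu]$), let $M_{-m}$ be the submodule on which each $t\in\mu$ acts by $t^{-m}$ (resp. $\chi(t)^{-m}$). As $|\mu|=q+1$ is prime to $p$, this is a direct summand and $M\mapsto M_{-m}$ is exact.

In this section all sheaves are on $C_{\K}$ unless otherwise indicated. Let $E$ be the divisor cut out by $Z=0$. It is stable under $\tG$, and each of its points is fixed by $\mu$. It is reduced, because $\theta$ is a product of $q+1$ pairwise non-proportional linear forms over $\F$. Set $x=X/Z$ and $y=Y/Z$. At a point of $E$ we take as uniformizer $z=1/x$ if $X\neq0$ there, and $z=1/y$ otherwise. In both cases $t\in\mu$ sends $z$ to $tz$.

\subsection{The $D$-map as a differential}

\begin{lemma}
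\label{omega}
Let $\omega=x\,dy-y\,dx$. Then:
\begin{enumerate}
\item $d(f(x,y))=(Df)(x,y)\,\omega$ for every $f\in\K[X,Y]$;
\item the divisor of $\omega$ is $(q-2)E$;
\item $(g,t)\cdot\omega=t^{q-1}\omega$ for every $(g,t)\in\tG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating $xy^{q}-x^{q}y=1$ gives $y^{q}dx=x^{q}dy$. Therefore
\[
x^{q}\omega=(xy^{q}-x^{q}y)\,dx=dx,\qquad y^{q}\omega=(xy^{q}-x^{q}y)\,dy=dy,
\]
and (1) is the chain rule. Away from $E$, the forms $dx$ and $dy$ generate $\Omega^{1}$, so $\omega$ does too. At a point of $E$ the same formulae give $\omega=z^{q}d(1/z)=-z^{q-2}dz$. This proves (2). Finally $(g,t)\cdot\omega=t^{-2}\det(g)\,\omega=t^{q-1}\omega$.
\end{proof}

\begin{lemma}
\label{sections}
For $m\geq0$, the map $f\mapsto f(x,y)$ is an isomorphism of $V_{m}\otimes\K$ onto $H^{0}(\OO(mE))_{-m}$, and $H^{1}(\OO(mE))_{-m}=0$.
\end{lemma}

\begin{proof}
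The homogeneous coordinate ring of $C_{\K}$ is $\bigoplus_{i=0}^{q}Z^{i}\,\K[X,Y]$, and $\OO(mE)=Z^{-m}\OO(m)$. So the map $\pi=(X:Y):C_{\K}\rightarrow\PP^{1}$ is finite, and
\[
\pi_{\ast}\OO(mE)=\bigoplus_{i=0}^{q}Z^{i-m}\,\OO_{\PP^{1}}(m-i).
\]
An element $t\in\mu$ acts on the $i^{th}$ summand by $t^{i-m}$. The $-m$-eigenspace is therefore $Z^{-m}\OO_{\PP^{1}}(m)$, which has $H^{0}=Z^{-m}(V_{m}\otimes\K)$ and $H^{1}=0$.
\end{proof}

\subsection{An exact sequence from de Rham cohomology}

\begin{proposition}
\label{sequence}
There is an exact sequence of $\K$-vector spaces
\[
0\rightarrow V_{k}\otimes\K\overset{D}{\longrightarrow}V_{k+q-1}\otimes\K\overset{\varphi}{\longrightarrow}H_{dR}^{1}(C_{\K})_{-k}\rightarrow0,
\]
where $\varphi(gh)=t^{k}\,(g,t)\cdot\varphi(h)$ for all $h$ and all $(g,t)\in\tG$. The map $\varphi$ commutes with $\operatorname{Gal}(\K/\F)$.
\end{proposition}

\begin{proof}
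The de Rham complex $\Omega^{\bullet}$ is a subcomplex of the $\tG$-equivariant complex
\[
\mathcal{P}^{\bullet}=\bigl[\,\OO(kE)\overset{d}{\longrightarrow}\Omega^{1}((k+1)E)\,\bigr],
\]
placed in degrees $0$ and $1$. The quotient is supported on $E$, so its hypercohomology is the cohomology of the sum of its stalks. Each stalk is the complex of polar parts
\[
\bigoplus_{j=1}^{k}\K\,z^{-j}\overset{d}{\longrightarrow}\bigoplus_{j=0}^{k}\K\,z^{-j-1}dz,
\]
and $t\in\mu$ acts on the terms of index $j$ by $t^{-j}$. Since $1\leq k\leq q$, the $-k$-eigenspace consists of the two terms with $j=k$. It is acyclic, because $d(z^{-k})=-kz^{-k-1}dz$ and $p\nmid k$. The inclusion $\Omega^{\bullet}\subset\mathcal{P}^{\bullet}$ thus induces isomorphisms
\[
H_{dR}^{i}(C_{\K})_{-k}\simeq\HH^{i}(\mathcal{P}^{\bullet})_{-k}\qquad(i\geq0).
\]

Now take $-k$-eigenspaces in the exact sequence
\[
0\rightarrow\HH^{0}(\mathcal{P}^{\bullet})\rightarrow H^{0}(\mathcal{P}^{0})\overset{d}{\rightarrow}H^{0}(\mathcal{P}^{1})\rightarrow\HH^{1}(\mathcal{P}^{\bullet})\rightarrow H^{1}(\mathcal{P}^{0}).
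\]
The first term becomes zero, since $\mu$ acts trivially on $H_{dR}^{0}(C_{\K})=\K$. By Lemma \ref{sections}, the second term becomes $V_{k}\otimes\K$ and the last becomes zero. By Lemma \ref{omega}(2) we have $\mathcal{P}^{1}=\OO((k+q-1)E)\,\omega$. Lemma \ref{omega}(3) and Lemma \ref{sections} then give
\begin{align*}
H^{0}(\mathcal{P}^{1})_{-k}&=H^{0}\bigl(\OO((k+q-1)E)\bigr)_{-(k+q-1)}\,\omega\\
&=\{h(x,y)\,\omega:h\in V_{k+q-1}\otimes\K\}\simeq V_{k+q-1}\otimes\K.
\end{align*}
Under these identifications $d$ becomes $D$, by Lemma \ref{omega}(1). This is the required sequence, and $\varphi(h)$ is the class of $h(x,y)\,\omega$.

For the equivariance, note that
\[
(g,t)\cdot\bigl(h(x,y)\,\omega\bigr)=t^{-(k+q-1)}(gh)(x,y)\cdot t^{q-1}\omega=t^{-k}(gh)(x,y)\,\omega .
\]
The last assertion holds because $E$, $x$, $y$ and $\omega$ are defined over $\F$.
\end{proof}

\section{Integral models}

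\subsection{The action of $GL_{2}$ on crystalline cohomology}
\label{extending}

We use the following standard facts (\cite{Ill}, \S3; \cite{BO}, \S7). Let $S$ be a smooth, projective, geometrically connected curve over a finite field $\kappa$ of characteristic $p$. Then $H_{cris}^{1}(S)$ is a free $W(\kappa)$-module of finite rank. It is functorial in the pair $(S,\kappa)$ and compatible with finite extensions of $\kappa$, and its reduction modulo $p$ is naturally isomorphic to $H_{dR}^{1}(S)$.

Let $L_{k}'=H_{cris}^{1}(C_{\K})_{-k}$. For $g\in G$ and $v\in L_{k}'$, choose a lift $(g,t)\in\tG$ and put
\[
g\ast v=\chi(t)^{k}\,(g,t)\cdot v .
\]
Since $\mu$ acts on $L_{k}'$ by $\chi^{-k}$, this does not depend on $t$, and it defines an action of $G$.

The generator $\sigma$ of $\operatorname{Gal}(\K/\F)$ acts semilinearly on $H_{cris}^{1}(C_{\K})=H_{cris}^{1}(C)\otimes_{W}W'$. The relation $\sigma(g,t)\sigma^{-1}=(g,t^{q})$ holds on $\K[X,Y,Z]$, hence on cohomology, and $\sigma(\chi(t))=\chi(t^{q})$. So $\sigma$ conjugates the operator $\chi(t)^{k}(g,t)$ into $\chi(t^{q})^{k}(g,t^{q})$. The case $g=1$ shows that $\sigma$ preserves $L_{k}'$. The general case shows that it commutes with the action of $G$. We define
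\[
L_{k}=(L_{k}')^{\sigma}=H_{cris}^{1}(C)\cap H_{cris}^{1}(C_{\K})_{-k}.
\]
This is a $W[G]$-module, free of finite rank over $W$. Galois descent for the unramified extension $W'/W$ gives $L_{k}\otimes_{W}W'=L_{k}'$.

\begin{proposition}
\label{reduction}
The map $\varphi$ induces an isomorphism of $\F[G]$-modules $V_{k+q-1}/D(V_{k})\simeq L_{k}/pL_{k}$.
\end{proposition}

\begin{proof}
By Proposition \ref{sequence}, $\varphi$ induces an isomorphism
\[
\frac{V_{k+q-1}}{D(V_{k})}\otimes_{\F}\K\simeq H_{dR}^{1}(C_{\K})_{-k}=L_{k}'/pL_{k}'=(L_{k}/pL_{k})\otimes_{\F}\K
\]
that commutes with $G$ and with $\sigma$. Take $\sigma$-invariants.
\end{proof}

\subsection{The character of the lattice}

The cuspidal representation $\Theta(\chi^{k})$ has the following character (\cite{BH}, \S6.4), where $a\in\F^{\times}$ and $c\in\K\setminus\F$:
\[
\begin{array}{l|l}
\text{element of }G&\text{trace}\\ \hline
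\text{the scalar }a&(q-1)\chi(a)^{k}\\
au,\text{ with }u\neq1\text{ unipotent}&-\chi(a)^{k}\\
\text{distinct eigenvalues in }\F&0\\
\text{eigenvalues }c,\ c^{q}&-\chi(c)^{k}-\chi(c^{q})^{k}.
\end{array}
\]

\begin{lemma}
\label{character}
There is an isomorphism of $G$-modules $L_{k}\otimes_{W}\Qp\simeq\Theta(\chi^{k})$.
\end{lemma}

\begin{proof}
We compare the character $\xi$ of $L_{k}$ with the table. By Propositions \ref{sequence} and \ref{reduction}, $L_{k}/pL_{k}$ is the quotient of $V_{k+q-1}$ by a copy of $V_{k}$. In particular $L_{k}$ has rank $q-1$.

Let $g\in G$ be semisimple, and let $\alpha,\beta$ be the Teichm\"{u}ller lifts of its two eigenvalues. The order of $g$ is prime to $p$, so its eigenvalues on $L_{k}$ are the Teichm\"{u}ller lifts of its eigenvalues on $L_{k}/pL_{k}$. If $g$ is scalar, it therefore acts on $L_{k}$ by $\alpha^{k}$. Otherwise
\[
\xi(g)=\frac{\alpha^{k+q}-\beta^{k+q}}{\alpha-\beta}-\frac{\alpha^{k+1}-\beta^{k+1}}{\alpha-\beta}
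=\frac{\alpha^{k}(\alpha^{q}-\alpha)-\beta^{k}(\beta^{q}-\beta)}{\alpha-\beta}.
\]
If the eigenvalues lie in $\F$, then $\alpha^{q}=\alpha$ and $\beta^{q}=\beta$, so $\xi(g)=0$. If they do not, then $\alpha^{q}=\beta$ and $\beta^{q}=\alpha$, so $\xi(g)=-\alpha^{k}-\beta^{k}$.

It remains to show that $\xi(u)=-1$ for each $u\neq1$ in the group $U$ of upper unipotent matrices. The diagonal matrices permute the $q-1$ non-trivial characters of $U$ transitively. If one of these characters occurs in the $(q-1)$-dimensional space $L_{k}\otimes\Qp$, then each occurs exactly once, and $\xi(u)=-1$. So we only need $U$ to act non-trivially.

Suppose that $U$ acts trivially. Then so does $SL_{2}(\F)$, which is generated by the conjugates of $U$. Take $g\in SL_{2}(\F)$ with eigenvalues $c$ and $c^{q}=c^{-1}$, where $c$ generates $\mu$. We get
\[
-\chi(c)^{k}-\chi(c)^{-k}=q-1\geq2 .
\]
The left side is a sum of two roots of unity, so $q=3$ and $\chi(c)^{k}=-1$, that is, $k=2$. In this case $D(V_{2})$ is spanned by $X^{4}$, $Y^{4}$ and $X^{3}Y+XY^{3}$. The element $Y\mapsto X+Y$ of $U$ changes $X^{2}Y^{2}$ by $X^{4}+2X^{3}Y\notin D(V_{2})$. So it acts non-trivially on $L_{k}/pL_{k}$, a contradiction.
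\end{proof}

\begin{theorem}
\label{main}
Let $q>2$ and $1\leq k\leq q$, with $p\nmid k$. Then $L_{k}\subset H_{cris}^{1}(C)$ is a $W(\F_{q})$-model of $\Theta(\chi^{k})$, and $h\mapsto[h(x,y)(x\,dy-y\,dx)]$ induces an isomorphism of $\F_{q}[G]$-modules
\[
\frac{V_{k+q-1}}{D(V_{k})}\simeq L_{k}/pL_{k}.
\]
In particular this holds for every $k$ with $2\leq k\leq p-1$.
\end{theorem}

\begin{proof}
Combine Lemma \ref{character} and Proposition \ref{reduction}.
\end{proof}

\begin{remark}
The lattice $L_{k}$ is the one used in \cite{Red}. There too, $t\in\mu$ fixes $Y/X$ and multiplies $Z/X$ by $t$. The two conventions for the action of $SL_{2}(\F)$ differ by $g\mapsto{}^{t}g^{-1}$, which is an inner automorphism of that group.
\end{remark}

\begin{remark}
The condition $p\nmid k$ cannot be dropped. If $p\mid k$, then $D(X^{k})=0$, and the cokernel of $D$ has dimension greater than $q-1$.
\end{remark}

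\end{document}
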